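\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\gG}{{\bf G}}
\newcommand{\gH}{{\bf H}}
\newcommand{\gA}{{\bf A}}
\newcommand{\gB}{{\bf B}}
\newcommand{\gM}{{\bf M}}
\newcommand{\gP}{{\bf P}}
\newcommand{\gQ}{{\bf Q}}
\newcommand{\gSL}{{\bf SL}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
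\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\ee}{{\mathsf E}}
\newcommand{\hh}{{\mathsf H}}
\newcommand{\ff}{{\mathsf F}}
\newcommand{\Sb}{{\overline S}}
\newcommand{\wk}[1]{[\![#1]\!]}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}

\title[Homogeneous measures and unbounded test functions]{The space of homogeneous probability measures on $\overline{\Gamma\backslash X}^S_{\rm max}$ is compact for unbounded test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daw, Gorodnik and Ullmo showed that the homogeneous probability measures on the maximal Satake compactification of an arithmetic locally symmetric space form a weakly compact set. We show that this set stays compact when the test functions may grow exponentially with the height, subject to an integral condition. The condition is necessary as well as sufficient whenever a minimal rational parabolic subgroup is minimal over $\RR$, as for $\gSL_n$ and ${\bf Sp}_{2g}$. The proof rests on a concentration inequality that is uniform over all homogeneous measures and, for these groups, sharp up to a constant factor.
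\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns limits of homogeneous measures on an arithmetic locally symmetric space. By the work of Ratner \cite{Ra} and Mozes--Shah \cite{MS}, a limit that keeps its mass is again homogeneous. Daw, Gorodnik and Ullmo conjectured in \cite{DGU}, and proved with Li in \cite{DGUL}, that mass which escapes reappears as a homogeneous measure on one boundary component of the maximal Satake compactification. Zhang \cite{Zh} obtained a version on the Borel--Serre compactification for the translates of one orbit of any group without rational characters.

These results test measures against bounded functions, whereas many functions of arithmetic interest, such as heights and Siegel transforms, are unbounded. We ask how fast the test functions may grow before compactness is lost.

\subsection*{Formulating the main result}
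Let $\gG$ be a connected semisimple group over $\QQ$ of positive $\QQ$--rank, $G$ the identity component of $\gG(\RR)$, $K\subset G$ a maximal compact subgroup and $\Gamma\subset\gG(\QQ)\cap G$ an arithmetic lattice. Put $X=G/K$ and $S=\Gamma\backslash X$. A connected $\QQ$--subgroup $\gH$ is \emph{of type $\cH$} if its radical is unipotent and none of its $\QQ$--simple factors is compact over $\RR$. For such $\gH$ and $g\in G$, let $\mu_{\gH,g}$ be the invariant probability measure on $\Gamma\backslash\Gamma Hg$, or its image in $S$. These measures are called \emph{homogeneous}.

The maximal Satake compactification $\Sb=\overline{\Gamma\backslash X}^S_{\rm max}$ is a union of arithmetic locally symmetric spaces $S_\gP$, indexed by the $\Gamma$--classes of $\QQ$--parabolic subgroups, with $S_\gG=S$. Let $\cQ(S_\gP)$ be the set of homogeneous measures on $S_\gP$, and let $\cQ(\Sb)$ be the union of these sets. Theorem 1.1 of \cite{DGUL} says that $\cQ(\Sb)$ is weakly compact.

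We measure growth by the usual vector-valued height. Fix a minimal $\QQ$--parabolic subgroup $\gP_0$ and a maximal $\QQ$--split torus $\gA\subset\gP_0$, with real Lie algebra $\fa$ and simple roots $\Delta$. Each $\QQ$--parabolic subgroup has a type $I\subset\Delta$, with $I=\emptyset$ for $\gP_0$. Those of type $\Delta\setminus\{\alpha\}$ are maximal, and we say that they have \emph{class $\alpha$}. Choose a non-trivial irreducible $\QQ$--representation $V_\alpha$ in which they stabilize a rational line, and let $\omega_\alpha\in\fa^*$ be its highest weight. Give $V_\alpha$ a $\Gamma$--stable lattice and a $K$--invariant norm. For $\gQ$ of class $\alpha$, let $v_\gQ$ be a primitive vector on the line of $\gQ$, and put
\[
\ell_\gQ(g)=-\log\|g^{-1}v_\gQ\|.
\]
A parabolic subgroup $\gP$ of type $I$ lies in a unique $\gP^\alpha$ of class $\alpha$ for each $\alpha\notin I$. Define $Y_\gP(g)\in\fa_I=\bigcap_{\beta\in I}\ker\beta$ by $\omega_\alpha(Y_\gP(g))=\ell_{\gP^\alpha}(g)$ for $\alpha\notin I$. The \emph{height} $\tau_\gP:S_\gP\to\fa$ is given by
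\begin{equation}\label{tau}
\omega_\alpha(\tau_\gP(y))=\max_{\gB\subset\gP}\ \omega_\alpha\big(Y_\gB(p)-Y_\gP(p)\big)\qquad(\alpha\in\Delta),
\end{equation}
where $p\in P$ lifts $y$ and $\gB$ runs over minimal $\QQ$--parabolic subgroups. We write $\tau=\tau_\gG$. Thus $\omega_\alpha(\tau)$ is the largest of the $\ell_\gQ$ with $\gQ$ of class $\alpha$. For $\gSL_n$, the height is the Harder--Narasimhan polygon of a lattice.

Order the real roots compatibly with $\Delta$. Let $\rho\in\fa$ be the vector such that, for each $\alpha\in\Delta$, the number $\alpha(\rho)$ is the average height of the real roots restricting to $\alpha$, counted with multiplicity. We use the norm
\[
|Y|=\max_{\alpha\in\Delta}\frac{|\omega_\alpha(Y)|}{\omega_\alpha(\rho)}\qquad(Y\in\fa).
\]
If $\gP_0$ is minimal over $\RR$, then $\alpha(\rho)=1$ for all $\alpha\in\Delta$. This is so when $\gG$ is quasi-split, and when its rational and real ranks agree.

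For $\mu\in\cQ(S_\gP)$, put $\bar\tau(\mu)=\int\tau_\gP\,d\mu$; we will see that the integral converges. Let $\hat\mu$ be the image of $\mu$ in $\Sb\times\fa$ under $y\mapsto(y,\tau_\gP(y)-\bar\tau(\mu))$. The height is centred so that measures running off to the boundary can be compared with their limits.

\begin{teo}\label{main}
Let $\psi:[0,\infty)\to[1,\infty)$ be continuous and non-decreasing.
\begin{enumerate}
\item[(i)] Suppose that
\begin{equation}\label{cond}
\int_0^\infty\psi(s)e^{-s}\,ds<\infty .
\end{equation}
Then every continuous function $f$ on $\Sb\times\fa$ with $f(x,Y)=O(\psi(|Y|))$ is integrable for all the $\hat\mu$. The set $\cQ(\Sb)$ is compact in the coarsest topology for which all the maps $\mu\mapsto\int f\,d\hat\mu$ are continuous.
\item[(ii)] Suppose that $\gP_0$ is minimal over $\RR$ and that \eqref{cond} fails. Then there are compactly supported $\mu_n\in\cQ(S)$, converging weakly to an element of $\cQ(S)$, such that $\int\psi(|Y|)\,d\hat\mu_n\to\infty$.
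\end{enumerate}
\end{teo}

Functions $f$ that do not depend on $Y$ give back the compactness theorem of \cite{DGUL}. The main step is the following estimate, in which the distance on $S$ and the norm $\|\rho\|$ come from the Killing form.

\begin{teo}\label{conc}
There is a constant $C$ with the following property. For every $\mu\in\cQ(S)$ there is a point $x_\mu\in S$ such that, for all $s\geq0$,
\[
\mu\{x:|\tau(x)-\bar\tau(\mu)|>s\}\leq Ce^{-s},\qquad
\mu\{x:\dist(x,x_\mu)>\|\rho\|s\}\leq Ce^{-s}.
\]
If $\gP_0$ is minimal over $\RR$, there are $\mu\in\cQ(S)$ and $c>0$ for which both left-hand sides are at least $ce^{-s}$ for all $s\geq 0$.
\end{teo}

For the remaining groups $\gG$, we find the exact rate on a subclass of measures.

\begin{teo}\label{rat}
Let $\gG$ be arbitrary. Replace $\rho$, also in the definition of $|\cdot|$, by the vector on which every $\alpha\in\Delta$ equals $1$. Then the upper bounds of Theorem \ref{conc} hold for all $\mu_{\gH,g}$ with $\gH$ generated by unipotent $\QQ$--subgroups, and the lower bounds hold for one such measure.
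\end{teo}

Optimality is therefore left open in one case: $\gP_0$ is not minimal over $\RR$, and $\gH$ has a $\QQ$--anisotropic factor. Theorem \ref{conc} applies there, but we do not know whether the faster rate of Theorem \ref{rat} does.

\subsection*{Applications and earlier work}
Theorem \ref{conc} has content even when no mass escapes. It then extends the theorem of Mozes and Shah to unbounded functions.

\begin{cor}\label{MSunb}
Let $\psi$ be as in Theorem \ref{main} {\rm(i)}. If homogeneous measures $\mu_n$ on $\Gamma\backslash G$ converge weakly to a probability measure $\mu$, then $\int f\,d\mu_n\to\int f\,d\mu$ for every continuous $f=O(\psi(|\tau|))$.
\end{cor}

As an example, take $\Gamma=\gSL_n(\ZZ)$. Let $d_i(x)$ be the least covolume of a rank $i$ subgroup of the lattice $x$, and put $d_i(\mu)=\exp\int\log d_i\,d\mu$. Theorem \ref{conc} gives, for every homogeneous $\mu$,
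\[
\mu\{x:d_i(x)<\varepsilon\, d_i(\mu)\}\leq C_n\,\varepsilon^{2/(i(n-i))}\qquad(0<i<n).
\]
The orbit of $\gSL_2$ acting by its irreducible representation of dimension $n$ attains all these exponents.

Bounds with \emph{some} positive exponent come from the quantitative non-divergence of Kleinbock--Margulis \cite{KM}, which gives $1/n^2$ for $d_1$ along unipotent trajectories, and from its extension to Harder--Narasimhan polygons by de Saxc\'e \cite{dS}. The contribution here is the exact rate. It is special to invariant measures: for $n=2$ the exponent above is $2$, while for finite pieces of horocycles it is $1$.

We use the height functions of Eskin--Margulis--Mozes \cite{EMM}, in the form given to them by Benoist--Quint \cite{BQ}. For a fixed copy of $\gSL_2(\RR)$, Khalil \cite{Kh} found an explicit range of exponents for which these functions are contracted. We need two further things. One is the critical exponent, where there is no contraction. The other is uniformity in the unipotent flow, although the associated copies of $\gSL_2(\RR)$ do not form a compact family.

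\subsection*{Organisation of the paper}
Section \ref{prelim} fixes notation. Section \ref{fprelim} attaches a parabolic subgroup to each homogeneous measure. Section \ref{tools} presents three tools: a known compactness criterion, a result on nilpotent elements, and an estimate for expanding translates. Section \ref{proof} combines them to prove the statements above. The result on nilpotent elements is proved in the appendix.

\section{Preliminaries}\label{prelim}

\subsection{Conventions}
Boldface groups, and in particular parabolic subgroups, are defined over $\QQ$ unless another field is named. Roman letters denote identity components of groups of real points. The letter $C$ and the symbol $O(1)$ denote constants that are independent of the measures, group elements and parabolic subgroups in question. We write $\nu g$ for the right translate of a measure $\nu$ on $\Gamma\backslash G$, and $x_0$ for the base point of $X$.

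Let $W$ be the Weyl group of $\Delta$ and $w_0$ its longest element. For $I\subset\Delta$, define $W_I$ and $w_I$ likewise, let $\gP_I\supset\gP_0$ be the parabolic subgroup of type $I$, and let $\fa^I$ be the span of the coroots of $I$. We write $Y=Y_I+Y^I$ according to the orthogonal sum $\fa=\fa_I\oplus\fa^I$. If $\gP'\subset\gP$ and $\gP$ has type $I$, then $Y_\gP=(Y_{\gP'})_I$.

A vector is \emph{$I$--dominant} if the roots in $I$ are non-negative on it, and \emph{dominant} if this holds for $I=\Delta$. The same words apply to weights, using coroots. We use the following standard facts freely.
\begin{itemize}
\item A non-zero dominant vector is a non-negative combination of simple coroots. All coefficients are positive if the root system is irreducible.
\item For $\lambda\in W\omega_\alpha$, the difference $\omega_\alpha-\lambda$ is a non-negative combination of simple roots.
\item If $Y,Y'$ are dominant and $\omega_\alpha(Y)\leq\omega_\alpha(Y')$ for all $\alpha$, then $Y$ lies in the convex hull of $WY'$.
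\end{itemize}

\subsection{Admissible groups and the vector $\rho$}
To prove Theorems \ref{conc} and \ref{rat} together, fix $\Bbbk\in\{\RR,\QQ\}$. If $\Bbbk=\RR$, call $\gH$ \emph{admissible} when it is of type $\cH$. If $\Bbbk=\QQ$, call it admissible when it is generated by unipotent $\QQ$--subgroups; it is then of type $\cH$. Images of admissible groups under $\QQ$--morphisms are admissible.

Choose a minimal $\Bbbk$--parabolic subgroup $\gP_\Bbbk\subset\gP_0$ and a maximal $\Bbbk$--split torus with $\gA\subset\gA_\Bbbk\subset\gP_\Bbbk$. Let $\Delta_\Bbbk$ be the simple $\Bbbk$--roots, and let $\tilde\rho\in{\rm Lie}(\gA_\Bbbk)$ be the element on which they all equal $1$. It defines a grading $\fg=\bigoplus_{i\in\ZZ}\fg_i$. Put
\[
\fn=\bigoplus_{i>0}\fg_i,\qquad \cN=\Ad(\gG(\RR))\,\fn(\RR)=\Ad(K)\,\fn(\RR).
\]
Thus $\cN$ is a closed invariant cone of nilpotent elements.

Define $\rho\in\fa$ by letting $\alpha(\rho)$ be the mean eigenvalue of $\tilde\rho$ on the root space $\fg_\alpha$, for $\alpha\in\Delta$. This is the vector of Theorem \ref{conc} if $\Bbbk=\RR$, and that of Theorem \ref{rat} if $\Bbbk=\QQ$. We have $\alpha(\rho)\geq1$. The determinants on the $\fg_\alpha$ generate a subgroup of finite index among the rational characters $\chi$ of the centralizer of $\gA$, so $d\chi(\tilde\rho)=d\chi(\rho)$ for all of them. Put $j_\alpha=\omega_\alpha(\rho)>0$.

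\begin{lem}\label{principal}
There is an $\fsl_2$--triple $(\ee_0,2\tilde\rho,\ff_0)$ in $\fg(\Bbbk)$. The extreme eigenvalues of $\tilde\rho$ on $V_\alpha$ are $\pm j_\alpha$, and their eigenspaces are lines. Moreover, $w_0\rho=-\rho$.
\end{lem}

\begin{proof}
For $\beta\in\Delta_\Bbbk$, a non-zero $\ee_\beta\in\fg_\beta(\Bbbk)$ belongs to a triple $(\ee_\beta,\beta^\vee,\ff_\beta)$ with $\ff_\beta\in\fg_{-\beta}(\Bbbk)$. Write $2\tilde\rho=\sum c_\beta\beta^\vee$. A difference of two simple roots is not a root, so we can take $\ee_0=\sum\ee_\beta$ and $\ff_0=\sum c_\beta\ff_\beta$.

The module $V_\alpha$ is generated from its $\gP_0$--stable line by $\bigoplus_{i<0}\fg_i$. That line is therefore the top eigenspace, with eigenvalue $j_\alpha$. Likewise the line of weight $w_0\omega_\alpha$ is the bottom eigenspace, with eigenvalue $\omega_\alpha(w_0\rho)$. The weights of an $\fsl_2$--module are symmetric, so this number is $-j_\alpha$ for every $\alpha$.
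\end{proof}

For $\gQ$ of class $\alpha$ and $\gH$ of type $\cH$, put
\[
b_\gQ=\ell_\gQ/j_\alpha,\qquad F=\max_\gQ b_\gQ,\qquad \sigma(\gH,g)=\max_{\gQ\supset\gH}b_\gQ(g).
\]
The maxima run over maximal parabolic subgroups of all classes. They exist because only finitely many $b_\gQ(g)$ exceed a given number. We set $\sigma=-\infty$ if no $\gQ$ contains $\gH$, and $F=0$ for groups of $\QQ$--rank zero. If $\gH\subset\gQ$, then $\gH$ fixes $v_\gQ$, as it has no rational characters. Hence $Y_\gP$ is constant on $Hg$ when $\gH\subset\gP$, and $\sigma(\gH,g)\leq F$ on $Hg$.

\subsection{Boundary components}\label{bdry}
Let $\gP$ have type $I$, and let $\pi:\gP\to\gM$ be its quotient by its radical. Then $\gM$ is semisimple, and $S_\gP=\pi(\Gamma\cap P)\backslash M/\pi(K\cap P)$. A superscript $\gM$ marks the objects above formed for $\gM$. Its simple roots are $I$, acting on $\fa^I$, and its vector $\rho$ is $\rho^I$. Every subgroup of type $\cH$ of $\gM$ is the image of one of $\gP$, because $\gM$ is isogenous to the derived group of a Levi subgroup. There are finitely many $\gP$ up to $\Gamma$--conjugacy, so constants may be taken independent of $\gP$.

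We need one property of the topology of $\Sb$, which is part of its definition \cite[III.11.2]{BJ}. Suppose that $p_n\in P$, that $\alpha(Y_\gP(p_n))\to\infty$ for all $\alpha\notin I$, and that the images of the $p_n$ in $S_\gP$ converge to $y\in S_\gP$. Then $\Gamma p_nx_0\to y$ in $\Sb$.

\section{Further preliminaries}\label{fprelim}

\subsection{Reduction theory}
Define $\Log:\gP_0(\RR)\to\fa$ by $d\chi(\Log p)=\log|\chi(p)|$ for all rational characters $\chi$. Every minimal parabolic subgroup is $\gB=\gamma c\gP_0(\gamma c)^{-1}$, with $\gamma\in\Gamma$ and $c$ in a fixed finite subset of $\gG(\QQ)$ \cite[\S15]{Bo}. Every $g\in G$ can then be written
\begin{equation}\label{iwa}
g=\gamma c\,p\,k\quad(p\in\gP_0(\RR),\ k\in K),\qquad\text{and}\qquad Y_\gB(g)=\Log p+O(1).
\end{equation}
In particular, other choices of $V_\alpha$, lattices and norms change $Y_\gB$ and $b_\gQ$ by $O(1)$.

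\begin{lem}\label{bruhat}
Let $\gP$ have type $I$ and let $\gQ$ have class $\alpha$. There are a minimal parabolic subgroup $\gB\subset\gP$ and an $I$--dominant $\lambda\in W\omega_\alpha$ such that
\[
\ell_\gQ(g)\leq\lambda(Y_\gB(g))+C\qquad\text{for all }g\in G,
\]
and such that $\lambda=\omega_\alpha$ only if $\gQ=\gB^\alpha$.
\end{lem}

\begin{proof}
By the Bruhat decomposition, some $g_0\in\gG(\QQ)$ conjugates $(\gP_I,w\gP_0^\alpha w^{-1})$ to $(\gP,\gQ)$, where $w\in W$. After changing $g_0$ by an element of $W_I$, the weight $\lambda=w\omega_\alpha$ is $I$--dominant. Put $\gB=g_0\gP_0g_0^{-1}$. The last assertion is then clear.

In the notation of \eqref{iwa}, we have $g_0\in\gamma c\gP_0(\QQ)$. So $v=(\gamma c)^{-1}v_\gQ$ is the sum of a non-zero vector $v_\lambda$ on the line of weight $\lambda$ and of vectors of higher weights. Since $v$ lies in one of finitely many lattices in $V_\alpha(\QQ)$, we have $\|v_\lambda\|\geq1/C$. The component of weight $\lambda$ of $p^{-1}v$ is $\pm e^{-\lambda(\Log p)}v_\lambda$. As $\|g^{-1}v_\gQ\|=\|p^{-1}v\|$, the inequality follows.
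\end{proof}

By the theory of Siegel sets \cite[\S\S13, 15]{Bo}, for every $g$ there is a minimal $\gB$ with $\alpha(Y_\gB(g))\geq-C$ for all $\alpha\in\Delta$. We say that $\gB$ \emph{reduces} $g$. Lemma \ref{bruhat} with $\gP=\gB$ shows that
\begin{equation}\label{red}
\tau(g)=Y_\gB(g)+O(1)\qquad\text{if $\gB$ reduces $g$.}
\end{equation}
Hence $F=|\tau|+O(1)$, and $F$ is bounded below and proper on $\Gamma\backslash G$.

For $\gB\subset\gP$ and $p\in P$ we also have
\begin{equation}\label{levi}
Y_\gB(p)=Y_\gP(p)+Y^\gM_{\pi(\gB)}(\pi(p))+O(1).
\end{equation}
Indeed, there are finitely many $\gB\subset\gP$ modulo $\Gamma\cap P$, so we may fix $\gB=c\gP_0c^{-1}$. Write $p\in cp_0c^{-1}(K\cap P)$ with $p_0\in\gP_0(\RR)$. Up to $O(1)$, the three terms are $\Log p_0$ and its projections to $\fa_I$ and $\fa^I$.

Left multiplication by the radical of $\gP$ changes $Y_\gB$ by elements of $\fa_I$. So \eqref{tau} defines a continuous function on $S_\gP$, and $\tau_\gP=\tau^\gM+O(1)$ by \eqref{levi}.

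\subsection{The parabolic subgroup of a homogeneous measure}
The next construction is modelled on the canonical reduction of a principal bundle, which has maximal degree \cite{Be}. It takes the place of the algorithm in \cite[\S5]{DGUL}.

\begin{prop}\label{canon}
Let $\gH$ be of type $\cH$ and let $g\in G$. There is a parabolic subgroup $\gP\supset\gH$, of type $I$ say, such that the following hold, where $g\in pK$ and $p\in P$.
\begin{enumerate}
\item[(i)] $Y_\gP(g)$ is dominant, and $\gP\neq\gG$ if $\sigma(\gH,g)>0$.
\item[(ii)] $\sigma^\gM(\pi(\gH),\pi(p))\leq C$.
\item[(iii)] $|\tau(hg)-Y_\gP(g)|\leq\theta_I\,F^\gM(\pi(hp))+C$ for all $h\in H$. Here $\theta_I\in[0,1]$ depends only on $I$, and $\theta_I<1$ if $\gG$ is almost $\QQ$--simple and $I\neq\Delta$.
\item[(iv)] There is $x\in S$ with $\dist(\Gamma hgx_0,x)\leq\|\rho\|F^\gM(\pi(hp))+C$ for all $h\in H$.
\end{enumerate}
\end{prop}

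\begin{proof}
Let $\Lambda=\sum_\alpha\omega_\alpha$. On $\fa_J$ it is a positive combination of the $\omega_\alpha$ with $\alpha\notin J$. So only finitely many $\gP$ have $\Lambda(Y_\gP(g))\geq0$, and $\gG$ is one of them. Choose $\gP\supset\gH$ maximizing $\Lambda(Y_\gP(g))$. If $\sigma(\gH,g)>0$, the maximum is positive, so $\gP\neq\gG$.

Let $\gP'\subset\gP''$ have types $J\setminus\{\alpha\}$ and $J$. Then
\[
Y_{\gP'}-Y_{\gP''}=\alpha(Y_{\gP'})\,z,
\]
where $z\in\fa^J$ is the fundamental coweight of $\alpha$ for the root system of $J$. Both $\Lambda(z)$ and $\omega_\alpha(z)$ are positive. With $\gP'=\gP$, maximality gives $\alpha(Y_\gP(g))\geq0$, which proves (i). With $\gP''=\gP$ and $\gP'\supset\gH$, it gives $\omega_\alpha(Y_{\gP'}(g)-Y_\gP(g))\leq0$. By \eqref{levi}, this proves (ii).

Given $h\in H$, choose $\gB\subset\gP$ such that $\pi(\gB)$ reduces $\pi(hp)$. By \eqref{levi},
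\[
Y_\gB(hg)=Y_\gP(g)+Z+O(1),
\]
where $Z\in\fa^I$ is $I$--dominant and lies in the convex hull of $sW_I\rho^I$, for some $s$ with $0\leq s\leq F^\gM(\pi(hp))+C$. Put $\theta_I=\max\lambda(\rho^I)/j_\alpha$, over $\alpha\in\Delta$ and $\lambda\in W\omega_\alpha$. Then
\[
-C\leq\omega_\alpha\big(\tau(hg)-Y_\gP(g)\big)\leq s\,\theta_Ij_\alpha+C .
\]
The lower bound holds because $\omega_\alpha(Z)\geq0$. The upper bound follows from Lemma \ref{bruhat} for $\gB$ and the dominance of $Y_\gP(g)$.

By Lemma \ref{principal} for $\gG$ and $\gM$, we have $\rho^I=\frac12(\rho+w_Iw_0\rho)$. Hence $\lambda(\rho^I)\leq j_\alpha$. Since $\rho$ is strictly dominant, equality forces $\lambda=\omega_\alpha$, and then $\omega_\alpha(\rho_I)=0$. If $I\neq\Delta$, the vector $\rho_I$ is dominant and non-zero, so this cannot happen in an irreducible root system. This proves (iii).

For (iv), we may assume that $\gP=c_1\gP_Ic_1^{-1}$ is one of finitely many representatives. We can take $\gamma\in\Gamma\cap P$ in \eqref{iwa}, with $c$ in a fixed finite subset of $c_1\gP_I(\QQ)$. The group $c^{-1}\Gamma c\cap\gP_0(\RR)$ is cocompact in $\ker\Log$. So $\Gamma hgx_0$ lies within $\|Z\|+C$ of $\Gamma c_1q\exp(Y_\gP(g))x_0$, for some $q$ in a fixed compact subset of $\gP_I(\RR)$. Since $Y_\gP(g)\in\fa_I$ is dominant, $\exp(-Y_\gP(g))\,q\exp(Y_\gP(g))$ is bounded. As $\|Z\|\leq s\|\rho\|$, we can take $x=\Gamma c_1\exp(Y_\gP(g))x_0$.
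\end{proof}

\section{Main tools}\label{tools}

\subsection{The criterion for compactness in $\Gamma\backslash G$}
The first tool is \cite[Theorem 4.1]{DGUL}, which combines \cite[Theorems 2.9 and 4.6]{DGU}. It rests on the work of Dani--Margulis, Eskin--Mozes--Shah, Mozes--Shah and Ratner. An upper bound on $\sigma$ is the same as a positive lower bound on the function $\delta$ used there.

\begin{teo}\label{crit}
For every $D$, the measures $\mu_{\gH,g}$ with $\gH$ of type $\cH$ and $\sigma(\gH,g)\leq D$ form a tight family on $\Gamma\backslash G$. All weak limits of this family are homogeneous.
\end{teo}

\subsection{A key result on nilpotent elements}
We first attach a nilpotent element to each measure.

\begin{lem}\label{erg}
If $\gH\neq1$ is admissible and $g\in G$, then $\mu_{\gH,g}$ is invariant and ergodic under $\exp(\RR\ee)$ for some non-zero $\ee\in\cN$.
\end{lem}

\begin{proof}
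Let $\bf U$ be the unipotent radical of a minimal $\Bbbk$--parabolic subgroup of $\gH$. It contains the radical of $\gH$, and $U$ has unbounded image in each non-compact simple factor of $H$. No $\QQ$--simple factor is compact, so $U$ is ergodic on $(\Gamma\cap H)\backslash H$ by Moore's theorem \cite{Mo}. A connected unipotent group acting ergodically contains an ergodic one-parameter subgroup \cite[Lemma 2.3]{MS}. Finally, the Lie algebra of $\bf U$ is $\gG(\Bbbk)$--conjugate to a subalgebra of $\fn$.
\end{proof}

For the rest of this section, $\gG$ is almost $\QQ$--simple and $(\ee,\hh,\ff)$ is a real $\fsl_2$--triple with $\ee\in\cN$. Constants may depend on the triple. Put
\[
u_r=\exp(r\ee),\qquad a_t=\exp(-t\hh/2),\qquad\theta(\ee)=\max\frac{d}{2j_\alpha},
\]
the maximum being over $\alpha\in\Delta$ and the highest weights $d$ of the triple on $V_\alpha$. Since $\fg$ acts faithfully, each $V_\alpha$ has some $d>0$.

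Let $\fg^\ff$ be the centralizer of $\ff$ in $\fg(\RR)$, so that $\fg(\RR)=[\fg(\RR),\ee]\oplus\fg^\ff$. The affine space $\ee+\fg^\ff$ is the Slodowy slice \cite{Sl}. Write $\xi\in\fg^\ff$ as $\sum_{d\geq0}\xi_d$, with $\xi_d$ of $\hh$--weight $-d$. Then
\begin{equation}\label{flow}
\Ad(a_t^{-1})(\ee+\xi)=e^t(\ee+\xi(t)),\qquad\text{where }\xi(t)=\sum_de^{-(1+d/2)t}\xi_d .
\end{equation}

\begin{teo}\label{nilp}
We have $\theta(\ee)\leq1$. If $\xi\in\fg^\ff$ is non-zero and $\ee+\xi\in\cN$, then $\rk\ad(\ee+\xi)>\rk\ad\ee$ and $\theta(\ee)<1$.
\end{teo}

The proof is in the appendix.

\subsection{Expanding translates}
For a probability measure $\nu$ on $\Gamma\backslash G$, put
\[
\wk{\nu}=\sup_{s\in\RR}e^s\,\nu\{F>s\}\in(0,\infty].
\]

\begin{teo}\label{expand}
Let $\nu$ be a probability measure on $\Gamma\backslash G$.
\begin{enumerate}
\item[(i)] Suppose that $\theta(\ee)<1$ and that $\nu$ is invariant under $\exp(\RR(\ee+\xi))$, where $\xi\in\fg^\ff$ and $\|\xi\|\leq1$. Then $\wk{\nu a_t}\leq C\wk{\nu}$ for all $t\geq0$.
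\item[(ii)] If $\nu$ is invariant under $(u_r)$, then $\wk{\nu a_t}\leq C\int e^F\,d\nu$ for all $t\geq0$.
\item[(iii)] If $\nu$ is invariant and ergodic under $(u_r)$, and $(\nu a_{-t})\{F\leq D\}\geq\frac12$ for all $t\geq0$, then $\wk{\nu}\leq Ce^D$.
\end{enumerate}
The constant $C$ does not depend on $\nu$, $\xi$, $t$ or $D$.
\end{teo}

\begin{proof}
Write $\theta=\theta(\ee)\leq1$. Decompose each $V_\alpha(\RR)$ into irreducible modules for the triple, of highest weights $d_i$, and write $v=\sum v_i$. For $R\geq0$ and $\gQ$ of class $\alpha$, put
\[
|v|_R=\max_ie^{d_iR/2}\|v_i\|,\qquad b^R_\gQ(g)=-\frac1{j_\alpha}\log|g^{-1}v_\gQ|_R,\qquad F^R=\max_\gQ b^R_\gQ.
\]
As a function of $R$, the number $b^R_\gQ(g)$ is non-increasing and $\theta$--Lipschitz. Since $b^0_\gQ=b_\gQ+O(1)$, we may take $b_\gQ=b_\gQ^0$ and $F=F^0$ in this proof.

The following is a form of the function of \cite{BQ}. Let $m\in\RR$ and $v=g^{-1}v_\gQ$. Put $\varphi^m_\gQ(g)=0$ if $\|v_i\|>e^{-j_\alpha m}$ for some $i$ with $d_i=0$. Otherwise put
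\[
\varphi^m_\gQ(g)=\min_{d_i>0}\big(e^{j_\alpha m}\|v_i\|\big)^{-2/d_i}\in(0,\infty].
\]
Let $\Phi^m=\sup_\gQ\varphi^m_\gQ$. Only finitely many terms exceed a given positive number. For $R\geq0$,
\begin{equation}\label{dual}
\varphi^m_\gQ\geq e^R\iff b^R_\gQ\geq m,\qquad\qquad\Phi^m\geq e^R\iff F^R\geq m.
\end{equation}
In particular,
\begin{equation}\label{lower}
\varphi^m_\gQ\geq e^{(b_\gQ-m)/\theta}\qquad\text{wherever }b_\gQ\geq m.
\end{equation}

\medskip\noindent\emph{Step 1: linear estimates.}
For $r\in[0,2]$ and $t\geq0$, replacing $g$ by $gu_ra_t$ multiplies or divides $\varphi^m_\gQ$ and $e^{b_\gQ}$ by at most $C_0e^t$, where $C_0\geq1$. We claim that, for $p>\frac12$ and $q\geq1$,
\begin{align}
\int_0^2\varphi^m_\gQ(gu_ra_t)^p\,dr&\leq C_p\,e^{(p-1)t}\varphi^m_\gQ(g)^p,\label{lin1}\\
\int_0^2e^{qb_\gQ(gu_ra_t)}\,dr&\leq C_q\,e^{(q-1)t}e^{qb_\gQ(g)}.\label{lin2}
\end{align}
Both follow from the inequality
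\begin{equation}\label{lin0}
\int_0^2\|(u_ra_t)^{-1}v\|^{-2p/d}\,dr\leq C_p\,e^{(p-1)t}\|v\|^{-2p/d}\qquad(v\in{\rm Sym}^d\CC^2,\ d\geq1).
\end{equation}
For \eqref{lin1}, apply it to the component that realizes the minimum at $g$. For \eqref{lin2}, apply it with $p=q$ to the largest component at $g$, and use Jensen's inequality for the power $d/2j_\alpha\leq1$. If that component has $d=0$, it does not move and the bound is trivial.

To prove \eqref{lin0} for $d=1$, let $v=(x,y)$ with $\max(|x|,|y|)=1$. Its image is $(e^{t/2}(x-ry),e^{-t/2}y)$. If $|y|<\frac14$, the integral is $O(e^{-pt})$, which suffices. Otherwise the norm of the image is at least $e^{-t/2}(1+e^t|r-{\rm Re}(x/y)|)/C$, and we integrate using $2p>1$. For general $d$, factor $v$ into $d$ vectors of $\CC^2$. The norm of such a product is comparable to the product of the norms, so H\"older's inequality gives \eqref{lin0}.

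\medskip\noindent\emph{Step 2: separation.}
There is $C_1\geq1$ with the following property. If $R,\delta\geq0$, and $\gQ\neq\gQ'$ have the same class $\alpha$, then
\begin{equation}\label{sep}
\min\big(b^R_\gQ(g),b^R_{\gQ'}(g)\big)\geq F^R(g)-\delta\quad\Longrightarrow\quad F^R(g)\leq C_1(1+\delta).
\end{equation}
This plays the role of the ``mother inequality'' of \cite{BQ}.

Apply Lemma \ref{bruhat} to the pair $(\gQ,\gQ')$. We obtain $\gB$ with $\gB^\alpha=\gQ$, and $\lambda=\sum c_\beta\omega_\beta\neq\omega_\alpha$ with $c_\beta\geq0$ for $\beta\neq\alpha$, such that
\begin{equation}\label{br}
j_\alpha b_{\gQ'}\leq\sum_\beta c_\beta j_\beta\, b_{\gB^\beta}+C\qquad\text{on }G.
\end{equation}

We transfer this inequality to the $b^R$. For $r\in[0,1]$ we have $|(u_ra_R)^{-1}v|_0\leq C|v|_R$. The highest weight coordinate of $u_r^{-1}v_i$ is a polynomial in $r$ of degree at most $d_i$, whose largest coefficient is comparable to $\|v_i\|$. The element $a_R^{-1}$ multiplies it by $e^{d_iR/2}$. Boundedly many polynomials of bounded degree are simultaneously comparable to their largest coefficients at some $r\in[0,1]$, as one sees by considering their product. So there is $r$ such that $|(u_ra_R)^{-1}v|_0\geq|v|_R/C$ for each of the vectors $v=g^{-1}v_{\gQ'}$ and $v=g^{-1}v_{\gB^\beta}$. Evaluating \eqref{br} at $gu_ra_R$, we find that it holds for the $b^R$ at $g$, with a constant independent of $R$.

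The hypothesis of \eqref{sep} now gives
\[
j_\alpha(F^R(g)-\delta)\leq\lambda(\rho)F^R(g)+|c_\alpha|j_\alpha\delta+C.
\]
Since $\rho$ is strictly dominant, $\lambda(\rho)<j_\alpha$, and \eqref{sep} follows.

\medskip\noindent\emph{Step 3: contraction.}
Fix $p\in(\frac12,1)$ and let $N=\dim\fg$. Choose $L\geq1$ so large that
\[
|\Delta|C_pe^{(p-1)L}\leq\tfrac12\qquad\text{and}\qquad\kappa:=C_0e^L\leq e^{(1+1/N)L}.
\]
Put $\delta=1+2\log\kappa$ and fix $m_*>\delta+C_1(1+\delta)$. Constants may now depend on these choices. We claim that, for $m\geq m_*$,
\begin{equation}\label{marg}
\int_0^1\Phi^m(gu_ra_L)^p\,dr\leq\tfrac12\Phi^m(g)^p+\kappa^{3p}.
\end{equation}
This is clear unless $\Phi^m(g)=e^R$ with $\kappa^2<e^R<\infty$. In that case, only those $\gQ$ with $\varphi^m_\gQ(g)\geq e^R\kappa^{-2}$ can realize $\Phi^m(gu_ra_L)$. By \eqref{dual}, they satisfy $b^{R+1}_\gQ(g)\geq m-\delta$, while $F^{R+1}(g)<m$. If two of them had the same class, \eqref{sep} would give $m-\delta\leq C_1(1+\delta)$, which is false. So there are at most $|\Delta|$ of them. Summing \eqref{lin1} over them gives \eqref{marg}.

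\medskip\noindent\emph{Step 4: a perturbed random walk.}
Fix $g\in G$ and $\xi\in\fg^\ff$ with $\|\xi\|\leq1$. Let $r_0,r_1,\dots$ be independent and uniform in $[0,1]$. Put $g_0=g$ and
\[
g_{n+1}=g_n\exp\big(r_n(\ee+\xi(nL))\big)a_L .
\]
By \eqref{flow},
\begin{equation}\label{walk}
g_n=g\exp\Big(\sum_{i<n}r_ie^{-iL}(\ee+\xi)\Big)a_{nL}.
\end{equation}
Let $m=\max(F(g)+1,m_*)$, so that $m\leq F(g)+C$ and $\Phi^m(g)<1$. We claim that there are numbers $m_n\in[m,m+C]$, all equal to $m$ if $\xi=0$, such that
\begin{equation}\label{moment}
\EE\,\Phi^{m_n}(g_n)^p\leq C\qquad\text{for all }n.
\end{equation}

The vector $\xi_d$ lies in the isotypic part of $\fg$ of highest weight $d$. By the Clebsch--Gordan rule, it maps a summand of highest weight $d_i$ into summands of highest weights at most $d_i+d$. Its operator norm for $|\cdot|_R$ is therefore at most $Ce^{dR/2}$.

Suppose that $0\leq R\leq(n+1)\log\kappa+1$. Then $R-nL\leq nL/N+C$, and $d\leq N$, so $\xi(nL)$ has operator norm at most
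\[
C\sum_de^{-nL}e^{d(R-nL)/2}\leq Ce^{-nL/2}.
\]
The operators $\ee$ and $a_L^{\pm1}$ preserve the summands, so their norms are bounded independently of $R$. Hence $(g_nu_{r_n}a_L)^{-1}g_{n+1}$ has operator norm at most $1+Ce^{-nL/2}$. For $R$ in this range, we get
\begin{equation}\label{pert}
F^R(g_{n+1})\leq F^R(g_nu_{r_n}a_L)+\epsilon_n,
\end{equation}
where $\epsilon_n=Ce^{-nL/2}$ in general and $\epsilon_n=0$ if $\xi=0$.

Put $m_n=m+\sum_{i<n}\epsilon_i$. We show by induction that $\Phi^{m_n}(g_n)\leq\kappa^n$ and that
\begin{equation}\label{comp}
\Phi^{m_{n+1}}(g_{n+1})\leq\max\big(1,\Phi^{m_n}(g_nu_{r_n}a_L)\big).
\end{equation}
Assume the first bound for $n$. The right side of \eqref{comp} is then $e^{R_0}$ with $0\leq R_0\leq(n+1)\log\kappa$. For $R_0<R\leq R_0+1$, \eqref{dual} and \eqref{pert} give $F^R(g_{n+1})<m_{n+1}$. This proves \eqref{comp}, and with it the first bound for $n+1$.

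By \eqref{marg} and \eqref{comp},
\[
\EE\,\Phi^{m_{n+1}}(g_{n+1})^p\leq\tfrac12\EE\,\Phi^{m_n}(g_n)^p+\kappa^{3p}+1,
\]
and \eqref{moment} follows.

\medskip\noindent\emph{Step 5: proof of {\rm(i)}.}
Take $p>\theta$ in Steps 3 and 4. By \eqref{lower}, \eqref{moment} and Markov's inequality,
\[
\PP(F(g_n)>s)\leq C\min\big(1,e^{p(F(g)-s)/\theta}\big).
\]
If $\Gamma g$ has law $\nu$, then $\Gamma g_n$ has law $\nu a_{nL}$, by \eqref{walk} and invariance. Since $p/\theta>1$, integration gives
\[
(\nu a_{nL})\{F>s\}\leq C\int_{-\infty}^se^{p(s'-s)/\theta}\,\nu\{F>s'\}\,ds'\leq C\wk{\nu}e^{-s}.
\]
Translation by $a_t$ with $0\leq t\leq L$ changes $F$ by $O(1)$, so (i) holds for all $t\geq0$.

\medskip\noindent\emph{Step 6: the critical exponent.}
Now let $\xi=0$. Put $\varepsilon=1/(2C_1)$ and $q=1+\varepsilon$, and take $p=1-\varepsilon^2$ in Steps 3 and 4. We prove that
\begin{equation}\label{end}
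\PP(F(g_n)\geq m+s)\leq Ce^{-s}\qquad(n\geq0,\ s>0).
\end{equation}
Consider the sets of near-maximizers
\[
\cD_i=\big\{\gQ:\ b_\gQ(g_i)-m\geq(1-\varepsilon)(F(g_i)-m)\big\}.
\]
If $F(g_i)<m$, then $\cD_i$ is empty; in particular $\cD_0$ is empty. If $\cD_i$ had two members of the same class, \eqref{sep} would give $F(g_i)\leq C_1(1+\varepsilon F(g_i))$. Then $F(g_i)\leq2C_1<m$, a contradiction. Hence $|\cD_i|\leq|\Delta|$.

Put $T=\lceil s/L\rceil$. If $F(g_n)\geq m+s$, some $\gQ\in\cD_n$ has $b_\gQ(g_n)\geq m+s$. Following $\gQ$ backwards in time, we see that one of two things happens:
\begin{enumerate}
\item[(a)] $T\leq n$ and $\gQ\in\cD_{n-T}$;
\item[(b)] $\gQ\in\cD_{n-l}\setminus\cD_{n-l-1}$ for some $l$ with $0\leq l<\min(T,n)$.
\end{enumerate}
For $l\geq1$, given the walk up to time $n-l$, we have $g_n=g_{n-l}u_ra_{lL}$, where $r$ has density at most $1$ on $[0,2]$. So \eqref{lin1} and \eqref{lin2} bound the corresponding conditional expectations, with $t=lL$. The same bounds are trivial for $l=0$.

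In case (a), $\varphi^m_\gQ(g_n)\geq e^s$ by \eqref{lower}. Apply Markov's inequality and \eqref{lin1} to each member of $\cD_{n-T}$. By \eqref{moment}, this case has probability at most
\[
Ce^{-ps}e^{(p-1)TL}\,\EE\,\Phi^m(g_{n-T})^p\leq Ce^{-s}.
\]

In case (b), $\gQ$ has just become a near-maximizer. One step changes $b_\gQ$ and $F$ by $O(1)$, so
\[
b_\gQ(g_{n-l})-m\leq(1-\varepsilon)(F(g_{n-l})-m)+C.
\]
We have $q(1-\varepsilon)=p$ and $F(g_{n-l})\geq m$. So \eqref{lower} gives
\[
e^{q(b_\gQ(g_{n-l})-m)}\leq C\,\Phi^m(g_{n-l})^p.
\]
Apply Markov's inequality and \eqref{lin2} to each member of $\cD_{n-l}\setminus\cD_{n-l-1}$. By \eqref{moment}, this case has probability at most
\[
C\sum_{0\leq l<T}e^{-qs}e^{\varepsilon lL}\leq Ce^{-s}.
\]
This proves \eqref{end}. Since $m\leq F(g)+C$, it follows that
\begin{equation}\label{end2}
\PP(F(g_n)>s)\leq Ce^{F(g)-s}\qquad(n\geq0,\ s\in\RR).
\end{equation}

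\medskip\noindent\emph{Step 7: proof of {\rm(ii)} and {\rm(iii)}.}
Integrating \eqref{end2} against $\nu$, as in Step 5, gives (ii).

For (iii), fix $s$ and start the walk at $\Gamma g=xa_{-nL}$, where $x\in\Gamma\backslash G$. By \eqref{walk}, $\Gamma g_n=xu_r$ with $r=\sum_{i<n}r_ie^{(n-i)L}$. As a function of $x$, the probability $\PP(F(g_n)>s)$ is obtained by averaging ${\bf 1}_{\{F>s\}}$ along the flow over $[0,e^{nL}]$, and then applying further averages along the flow. By the mean ergodic theorem, it converges in $L^2(\nu)$ to the constant $\nu\{F>s\}$. By \eqref{end2}, for every $n$ it is at most $Ce^{D-s}$ on a set of measure at least $\frac12$. Hence $\nu\{F>s\}\leq Ce^{D-s}$.
\end{proof}

\section{The proof}\label{proof}

By Proposition \ref{canon}, the upper bounds in Theorems \ref{conc} and \ref{rat} reduce to the following quantitative form of the tightness in Theorem \ref{crit}.

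\begin{teo}\label{core}
For every $D$, the numbers $\wk{\mu_{\gH,g}}$ with $\gH$ admissible and $\sigma(\gH,g)\leq D$ are bounded.
\end{teo}

\subsection{Outline of the proof of Theorem \ref{core}}
We place the generator of an ergodic flow in a Slodowy slice, and translate the measure backwards by $a_t$. If a parabolic subgroup containing $\gH$ starts to pull the measure into a cusp, we use induction on $\gG$. If the generator moves away from the centre of the slice, we pass to a larger nilpotent orbit. Theorem \ref{expand} carries the resulting bound forwards again. Theorem \ref{nilp} ensures that the critical exponent occurs only at the centre of a slice.

\subsection{Proof of Theorem \ref{core}}
We use induction on $\dim\gG$. The case of $\QQ$--rank zero is trivial.

\subsection*{Step 1}
Suppose that $\gG$ is not almost $\QQ$--simple, and let $\pi_i$ be the projections to the $\QQ$--simple factors of its adjoint group. Each maximal parabolic subgroup $\gQ$ is pulled back from one factor, and $b_\gQ=b_{\pi_i(\gQ)}\circ\pi_i+O(1)$ by \eqref{iwa}. So the projected measures have $\sigma$ bounded above, and $F=\max_iF_i\circ\pi_i+O(1)$, where $F_i$ is the function $F$ of the $i$th factor. The result follows by induction. From now on, $\gG$ is almost $\QQ$--simple.

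\subsection*{Step 2}
For every $D>0$, we claim that
\begin{equation}\label{edge}
\int e^F\,d\mu_{\gH,g}\leq C(D)\qquad\text{if $\gH$ is admissible and }\sigma(\gH,g)=D.
\end{equation}
Indeed, the group $\gP$ of Proposition \ref{canon} is then proper. For $\alpha\notin I$ we have $0\leq\omega_\alpha(Y_\gP(g))\leq j_\alpha D$, so $Y_\gP(g)$ is bounded. Hence $F(hg)\leq\theta_IF^\gM(\pi(hp))+C(D)$, with $\theta_I<1$. By Proposition \ref{canon} (ii) and induction, $\wk{\mu_{\pi(\gH),\pi(p)}}$ is bounded. This gives \eqref{edge}.

\subsection*{Step 3}
Call a sequence $(\mu_n,\ee_n)$ \emph{bad} if
\begin{itemize}
\item $\mu_n=\mu_{\gH_n,g_n}$, with $\gH_n$ admissible and $\sigma(\gH_n,g_n)$ bounded above;
\item $\ee_n\in\cN$, and $\mu_n$ is invariant and ergodic under $\exp(\RR\ee_n)$;
\item $\ee_n$ tends to a non-zero limit $\ee$, and $\wk{\mu_n}\to\infty$.
\end{itemize}
Suppose that the theorem fails. The trivial group is not responsible, since $\sigma(1,g)=F(g)$. By Lemma \ref{erg}, bad sequences exist. Choose one for which $\rk\ad\ee$ is maximal, and complete $\ee\in\cN$ to a triple $(\ee,\hh,\ff)$.

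The map $(c,\xi)\mapsto\Ad(c)(\ee+\xi)$ on $G\times\fg^\ff$ is a submersion at $(1,0)$. So $\ee_n=\Ad(c_n)(\ee+\xi_n)$, with $c_n\to1$ and $\xi_n\to0$. Replacing $\mu_n$ by $\mu_nc_n$, we may assume that $\ee_n=\ee+\xi_n$ and $\|\xi_n\|<1$.

Choose $D>0$ larger than all the $\sigma(\gH_n,g_n)$. Let $t_n\in(0,\infty]$ be the first time $t$ at which
\[
\sigma(\gH_n,g_na_{-t})=D\qquad\text{or}\qquad\|\xi_n(-t)\|=1 .
\]
Both functions of $t$ are continuous, unless the first is identically $-\infty$. If $t_n<\infty$, put $\nu_n=\mu_na_{-t_n}$. By \eqref{flow}, $\nu_n$ is invariant and ergodic under the flow generated by $\ee+\xi_n(-t_n)\in\cN$.

\subsection*{Step 4}
Suppose that $\xi_n=0$. If $t_n<\infty$, then \eqref{edge} applies to $\nu_n$, and Theorem \ref{expand} (ii) bounds $\wk{\mu_n}$. If $t_n=\infty$, all the $\mu_na_{-t}$ with $t\geq0$ lie in the tight family of Theorem \ref{crit}, and Theorem \ref{expand} (iii) bounds $\wk{\mu_n}$. These bounds do not depend on $n$. So $\xi_n\neq0$ for all large $n$.

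Hence $t_n<\infty$, and $\theta(\ee)<1$ by Theorem \ref{nilp}. Theorem \ref{expand} (i) gives $\wk{\mu_n}\leq C\wk{\nu_n}$, so $\wk{\nu_n}\to\infty$. In view of \eqref{edge}, we must have $\|\xi_n(-t_n)\|=1$ for large $n$. Pass to a subsequence along which $\xi_n(-t_n)\to\xi$. Then $(\nu_n,\ee+\xi_n(-t_n))$ is a bad sequence with limit $\ee+\xi\in\cN$, and $\xi\neq0$. By Theorem \ref{nilp}, $\rk\ad(\ee+\xi)>\rk\ad\ee$. This contradicts maximality and proves Theorem \ref{core}. \qed

\subsection{Proof of Theorems \ref{conc} and \ref{rat}}\label{sharp}
Let $\mu=\mu_{\gH,g}$ with $\gH$ admissible, and take $\gP$ from Proposition \ref{canon}. By part (ii) of the proposition and Theorem \ref{core} for $\gM$, the set of $h\in(\Gamma\cap H)\backslash H$ with $F^\gM(\pi(hp))>s$ has measure at most $Ce^{-s}$. By part (iii), $\tau$ is integrable and
\begin{equation}\label{mean}
\bar\tau(\mu)=Y_\gP(g)+O(1).
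\end{equation}
Parts (iii) and (iv) now give the two upper bounds.

For the lower bounds, take $\Bbbk=\QQ$. This also covers Theorem \ref{conc}, since the two vectors $\rho$ agree when $\gP_0$ is minimal over $\RR$. The triple of Lemma \ref{principal} defines a $\QQ$--morphism $\iota:\gSL_2\to\gG$. Let $\mu=\mu_{\iota(\gSL_2),1}$. For $s\geq0$, the points
\[
\Gamma\exp(r\ee_0)\exp(t\rho)\iota(k)\qquad(0\leq r\leq1,\ t\geq s,\ k\in{\rm SO}(2))
\]
have measure at least $e^{-s}/C$, because they correspond to the region ${\rm Im}\,z\geq e^s$ of a strip in the upper half-plane. At these points $Y_{\gP_0}=t\rho+O(1)$, so $|\tau|=t+O(1)$ by \eqref{red}. This gives the first lower bound.

The function $\langle\rho,Y_{\gP_0}\rangle/\|\rho\|$ is within $O(1)$ of a Busemann function on $X$. It is bounded above on $\Gamma x_0$, since $\langle\rho,\cdot\rangle$ is a positive combination of the $\omega_\alpha$. So the points above are at distance at least $\|\rho\|t-C$ from any fixed point of $S$. This gives the second lower bound. \qed

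\subsection{Proof of Theorem \ref{main}}
We now take $\Bbbk=\RR$.

\begin{lem}\label{conv}
Let $\gP$ have type $I$, let $\gH_n\subset\gP$ be of type $\cH$, and let $p_n\in P$. Suppose that $\alpha(Y_\gP(p_n))\to\infty$ for all $\alpha\notin I$, and that the measures $\mu_{\pi(\gH_n),\pi(p_n)}$ converge to a probability measure $\nu$ on $S_\gP$. Then $\tau_\gP$ is $\nu$--integrable, and $\hat\mu_{\gH_n,p_n}\to\hat\nu$ weakly on $\Sb\times\fa$.
\end{lem}

\begin{proof}
Put $Y_n=Y_\gP(p_n)$. For $h\in H_n$, let $x\in S$ and $y\in S_\gP$ be the images of $hp_n$. Restrict $y$ to a compact set. By Section \ref{bdry}, $x$ and $y$ become uniformly close in $\Sb$. We claim that, for large $n$,
\begin{equation}\label{exact}
\tau(x)-Y_n=\tau_\gP(y).
\end{equation}

By \eqref{tau}, the largest of the $\ell_{\gB^\alpha}(hp_n)$ with $\gB\subset\gP$ is $\omega_\alpha(Y_n+\tau_\gP(y))$. Let $\gQ$ be any other subgroup of class $\alpha$. Lemma \ref{bruhat} gives $\gB\subset\gP$ and an $I$--dominant $\lambda\neq\omega_\alpha$. On $\fa^I$, the weight $\lambda$ is a non-negative combination of the $\omega_\beta$ with $\beta\in I$. Hence
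\[
\ell_\gQ(hp_n)\leq\lambda(Y_n)+\lambda(\tau_\gP(y))+C.
\]
The difference $\omega_\alpha-\lambda$ involves a simple root outside $I$. Otherwise we would have
\[
0=\|\omega_\alpha\|^2-\|\lambda\|^2=\|\omega_\alpha-\lambda\|^2+2\langle\omega_\alpha-\lambda,\lambda\rangle>0.
\]
So $(\omega_\alpha-\lambda)(Y_n)\to\infty$, and for large $n$ no such $\gQ$ realizes $\omega_\alpha(\tau(x))$. This proves \eqref{exact}.

The law of $(x,\tau(x)-Y_n)$ therefore converges to the law of $(y,\tau_\gP(y))$ under $\nu$. By Theorem \ref{conc}, the second coordinates have uniform exponential tails about their means. Since their laws are tight, the means are bounded. They then converge to $\int\tau_\gP\,d\nu$ by uniform integrability, and the lemma follows.
\end{proof}

Let $\mu_n=\mu_{\gH_n,g_n}$ be a sequence in $\cQ(S)$. After conjugating by $\Gamma$ and passing to a subsequence, Proposition \ref{canon} gives the same group $\gP'$ for all $n$. We may assume that $g_n=p_n\in P'$. The vectors $Y_{\gP'}(p_n)$ are dominant. Along a further subsequence, $\alpha(Y_{\gP'}(p_n))$ is bounded for $\alpha$ in some set $I$, and tends to infinity for the other simple roots. Let $\gP\supset\gP'$ have type $I$. Then $Y_\gP(p_n)=Y_{\gP'}(p_n)+O(1)$.

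By \eqref{mean} and Theorem \ref{conc}, each orbit has a point $x$ with $\tau(x)-Y_\gP(p_n)=O(1)$. At the corresponding $y\in S_\gP$, formula \eqref{tau} gives $\omega_\alpha(\tau_\gP(y))\leq\omega_\alpha(\tau(x)-Y_\gP(p_n))$. So $\sigma^\gM(\pi(\gH_n),\pi(p_n))$ is bounded above. By Theorem \ref{crit} for $\gM$ and Lemma \ref{conv}, a subsequence of $(\hat\mu_n)$ converges to $\hat\nu$ for some $\nu\in\cQ(S_\gP)$.

Conversely, any $\nu\in\cQ(S_\gP)$ is $\mu_{\pi(\gH),\pi(p)}$, with $\gH\subset\gP$ of type $\cH$ and $p\in P$. Choose $z_n\in P$ in the radical of $\gP$ with $\alpha(Y_\gP(z_np))\to\infty$ for all $\alpha\notin I$. By Lemma \ref{conv}, $\hat\nu$ is defined and is the limit of the $\hat\mu_{\gH,z_np}$.

Thus $\hat\cQ=\{\hat\mu:\mu\in\cQ(\Sb)\}$ is the weak closure of $\{\hat\mu:\mu\in\cQ(S)\}$, and it is compact. The bound $\hat\mu\{|Y|>s\}\leq Ce^{-s}$ passes to weak limits. So, for all $\hat\mu\in\hat\cQ$ and all integers $R\geq0$,
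\begin{equation}\label{ui}
\int_{|Y|>R}\psi(|Y|)\,d\hat\mu\leq C\sum_{l\geq R}\psi(l+1)e^{-l}.
\end{equation}
Under \eqref{cond}, the right side tends to $0$ as $R\to\infty$. Integration of any $f$ as in the theorem is therefore finite and weakly continuous on $\hat\cQ$. The topology in the theorem is thus the weak topology of $\hat\cQ$, transported by the bijection $\mu\mapsto\hat\mu$. This proves (i).

For (ii), take $\mu=\mu_{\iota(\gSL_2),1}$ as in Section \ref{sharp}. The lower bound proved there shows that $\int\psi(|Y|)\,d\hat\mu=\infty$ when \eqref{cond} fails. Let $\mu_n$ be the measure on the compact orbit $\Gamma\exp(\RR\ee_0)\exp(-n\rho)$. Long closed horocycles equidistribute \cite{Sa}, so $\mu_n\to\mu$. Lemma \ref{conv} with $\gP=\gG$ gives $\hat\mu_n\to\hat\mu$. By lower semicontinuity, $\int\psi(|Y|)\,d\hat\mu_n\to\infty$. \qed

\begin{proof}[Proof of Corollary \ref{MSunb}]
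The $\mu_n$ are tight, so the $\bar\tau(\mu_n)$ are bounded, by Theorem \ref{conc}. Hence $\mu_n\{|\tau|>s\}=O(e^{-s})$ uniformly in $n$. As in \eqref{ui}, $f$ is uniformly integrable for the $\mu_n$.
\end{proof}

\section{Appendix: Nilpotent elements of critical exponent}

We prove Theorem \ref{nilp}. After conjugation, we may assume that $\ee\in\fn(\RR)$. Then $\ee$ raises the eigenvalues of $\tilde\rho$ by at least $1$. By Lemma \ref{principal}, $\ee^{2j_\alpha+1}=0$ on $V_\alpha$. So all highest weights are at most $2j_\alpha$, and $\theta(\ee)\leq1$.

Let $\xi\neq0$ be as in the theorem, and let $\mathcal O$ be the $\gG(\CC)$--orbit of $\ee+\xi$. Nilpotent orbits are stable under scaling, so $\ee+\xi(t)\in\mathcal O$ for all $t$, by \eqref{flow}. These points differ from $\ee$ and tend to it as $t\to\infty$. Since $\fg^\ff$ is complementary to $[\fg,\ee]$, the point $\ee$ is isolated in the intersection of its own orbit with $\ee+\fg^\ff$. Hence $\ee\in\overline{\mathcal O}\setminus\mathcal O$, and $\rk\ad\ee<\rk\ad(\ee+\xi)$.

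For $Z\in\fn$, the map $\ad Z$ sends $\fg_0\oplus\fn$, which has codimension $\dim\fn$, into $\fn$. So $\rk\ad Z\leq2\dim\fn$ for all $Z\in\cN$, and therefore $\rk\ad\ee<2\dim\fn$. The following lemma completes the proof.

\begin{lem}
Let $\gG$ be almost $\QQ$--simple and let $\ee\in\fn(\RR)$. If $\ee^{2j_\alpha}\neq0$ on $V_\alpha$ for one $\alpha\in\Delta$, then $\rk\ad\ee\geq2\dim\fn$.
\end{lem}

\begin{proof}
Let $\bf L$ be the centralizer of $\gA_\Bbbk$. It is a connected $\Bbbk$--group with Lie algebra $\fg_0$, acting on $\fg_1=\bigoplus_{\beta\in\Delta_\Bbbk}\fg_\beta$. The orbit of $\ee_0$ is open, since $[\fg_0,\ee_0]=\fg_1$. A $\Bbbk$--character of $\bf L$ is determined by its restriction to $\gA_\Bbbk$. Hence two non-zero $\bf L$--semi-invariant polynomials on $\fg_1$, defined over $\Bbbk$, are proportional as soon as they have the same $\gA_\Bbbk$--weight.

Fix bases over $\Bbbk$. For $Z=\sum Z_\beta\in\fg_1$, define
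\[
\Pi(Z)=\det\big((\ad Z)^2:\fg_{-1}\to\fg_1\big),\qquad\Pi_\beta(Z)=\det\big((\ad Z_\beta)^2:\fg_{-\beta}\to\fg_\beta\big).
\]
Let $\Theta(Z)$ be the scalar by which $Z^{2j_\alpha}$ maps the bottom line of $V_\alpha$ to the top line. These polynomials are semi-invariant and defined over $\Bbbk$. None vanishes at $\ee_0$, by $\fsl_2$--theory for the triples in the proof of Lemma \ref{principal}.

The weight of $\Pi_\beta$ is $2\dim(\fg_\beta)\beta$, and the weight of $\Pi$ is the sum of these. So $\Pi$ is proportional to $\prod_\beta\Pi_\beta$.

The weight of $\Theta$ is the difference $\sum m_\beta\beta$ between the highest and lowest $\gA_\Bbbk$--weights of $V_\alpha$. Every $m_\beta$ is positive. Otherwise no two weights would differ by $\beta$, and $\fg_\beta$ would act trivially, whereas $\fg$ acts faithfully. So a power of $\Theta$ is proportional to a product of positive powers of all the $\Pi_\beta$. It follows that $\Theta$ and $\Pi$ have the same zeros.

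Let $Z$ be the component of $\ee$ in $\fg_1$. On $V_\alpha$ we have $Z^{2j_\alpha}=\ee^{2j_\alpha}\neq0$. Thus $\Theta(Z)\neq0$, and so $\Pi(Z)\neq0$. In particular $[\fg_0,Z]=\fg_1$, so $Z$ lies in the open ${\bf L}(\CC)$--orbit, which is that of $\ee_0$. Finally, $Z$ is the limit of $e^t\Ad(\exp(-t\tilde\rho))\ee$ as $t\to\infty$. Therefore
\[
\rk\ad\ee\geq\rk\ad Z=\rk\ad\ee_0=\dim\fg-\dim\fg_0=2\dim\fn.\qedhere
\]
\end{proof}

\end{document}
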